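\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ii}{\mathrm i}

\title{Intermediate problems on variable domains. A necessary and sufficient condition for spectral stability and the complete list of critical oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We consider elliptic operators of order $2m$ with energy space $H^m\cap H^k_0$, $1\le k<m$. We characterize the perturbations of a smooth domain under which the spectrum is stable, assuming only that the perturbed boundaries are continuous graphs which converge uniformly. Stability holds if and only if the graphs converge in $H^{m-k+1/2}\cap W^{1,\infty}$ up to a defect of vanishing capacity. We then find the limit problem for the oscillating boundaries $x_N=\eps^\alpha b(\bar x/\eps)$ for all $m$, $k$ and $\alpha>0$. There are exactly $m-k$ critical exponents, namely $(m-k+\frac12)/n$ with $n=1,\dots,m-k$, and each has its own strange term. This settles in particular the range left open for the triharmonic operator, where the missing threshold is $5/4$.

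\medskip
\noindent{\bf Keywords:} higher order elliptic operators, intermediate boundary conditions, spectral stability, capacity, oscillating boundaries, homogenization

\medskip
\noindent{\bf Mathematics Subject Classification:} 35J40, 35B20, 35B27, 35P15, 31B15

\section{Introduction}

This paper concerns the dependence on the domain of the spectrum of a selfadjoint elliptic operator of order $2m$ in $\R^N$ with energy space
$$V(\Omega)=H^m(\Omega)\cap H^k_0(\Omega),\qquad 1\le k<m .$$
The corresponding boundary conditions are called intermediate, and the model case $m=2$, $k=1$ is the hinged plate. Their sensitivity to the shape of the boundary has been known since the Babu\v ska paradox \cite{Bab,MN}. Two questions arise. Which perturbations $\Omega_\eps$ of $\Omega$ leave the spectrum stable? And what is the limit problem when a flat piece of the boundary is replaced by the graph of $\eps^\alpha b(\bar x/\eps)$, with $b$ periodic?

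Arrieta and Lamberti \cite{AL} gave a sufficient condition for stability in terms of the sup norms of the derivatives, up to order $m$, of the boundary displacement. For $m=2$, $k=1$ they also proved a trichotomy: stability for $\alpha>3/2$, Dirichlet conditions for $\alpha<3/2$, and a strange term for $\alpha=3/2$. The trichotomy was extended to $m=3$, $k=2$ in \cite{AFL}, and to $k=m-1$ by Ferraresso and Lamberti \cite{FL}. The latter paper also improves the sufficient condition, so that it covers $\alpha>m-k+\frac12$, and leaves the general pair $(m,k)$ open. Ferraresso \cite{F} treated $m=3$, $k=1$ for $\alpha>3/2$ and $\alpha\le1$, and posed the range $1<\alpha\le3/2$ as an open problem. Related results for fluids with slip conditions are in \cite{BFN,CLS}, and conditions for avoiding the paradox in finite element schemes are in \cite{BT}. We know of no earlier characterization of the stable perturbations, even for the hinged plate.

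We answer both questions. First, let $h_\eps$ be the displacement of the boundary in a chart, assumed only to be continuous and to tend to zero uniformly. We prove that the spectrum is stable if and only if $h_\eps$ differs from a family tending to zero in $H^{m-k+1/2}\cap W^{1,\infty}$ by a defect of vanishing capacity (Theorem \ref{main1}). The condition does not involve the coefficients of the operator. If $m-k>N/2$ no defect is possible, and stability is equivalent to $h_\eps\to0$ in $H^{m-k+1/2}_{\rm loc}$.

Second, we solve the periodic problem for all $m$, $k$ and $\alpha$ (Theorem \ref{main2}). As $\alpha$ decreases through
$$\alpha_n=\frac{m-k+1/2}{n},\qquad n=1,\dots,m-k,$$
the limit problem acquires one more vanishing normal derivative at each step, until it becomes the Dirichlet problem. At $\alpha_n$ there is a strange term. Its coefficient is the least energy of $P(b)$ over all monic polynomials $P$ of degree $n$. We do not attempt to identify the limits of unstable non-periodic families.

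The paper is organized as follows. Section \ref{prel} contains the notation and some tools. The stability criterion and its corollaries are stated in Section \ref{crit}. Sufficiency is proved in Section \ref{suff} and necessity in Section \ref{nec}. The criterion is in the spirit of the Lusin type theorems in capacity \cite{BHS}, and boundaries of fractional Sobolev regularity are familiar from \cite{MS}. The proof uses Whitney's method \cite{St}, the truncation of potentials \cite{AH}, and a stopping time construction of the kind used in \cite{DS}. Section \ref{osc} deals with oscillating boundaries and Section \ref{critical} with the critical exponents. There we use oscillating test functions in the tradition of \cite{CM}, and a Fourier decomposition in place of the unfolding method of \cite{CLS,AL}.

\section{Preliminaries and notation}\label{prel}

Throughout, $N\ge2$, $x=(\bar x,x_N)$ and
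$$\ell=m-k\ge1,\qquad s=\ell+\tfrac12 .$$
We write $\|\cdot\|_p$ for the $L^p$ norm and $M$ for the Hardy--Littlewood maximal operator. The positive constants $c,C$ do not depend on $\eps$, and $\eps$ is always taken sufficiently small.

\subsection{Operators and domains}

Let $A(x)[D^mu]=\sum_{|\beta|=|\beta'|=m}A_{\beta\beta'}(x)D^\beta u\,D^{\beta'}u$, where the coefficients are real, symmetric, bounded and measurable on $\R^N$, and $A(x)[D^mu]\ge c|D^mu|^2$. We denote by $\cH_\Omega$ the operator associated with the form
$$Q_\Omega(u)=\int_\Omega A[D^mu]+u^2\,dx,\qquad u\in V(\Omega),$$
and by $\lambda_n(\Omega)$ its eigenvalues, repeated according to multiplicity.

As in \cite{AL}, an atlas $\mathcal A$ consists of a number $\rho>0$ and finitely many open cuboids, each with its own Cartesian coordinates. An open set is of class $C^n(\mathcal A)$ if it is covered by the cuboids shrunk by $\rho$, it contains the cuboids designated as interior, and in each of the others, a \emph{chart} $W\times(a_1,a_2)$, it is the subgraph of a function $g\in C^n(\overline W)$ with $a_1+\rho\le g\le a_2-\rho$.

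If $W$ is a bounded Lipschitz domain and $D$ is such a subgraph, with $g$ merely continuous, then
\begin{equation}\label{interm}
\|u\|_{H^m(D)}\le C\big(\|u\|_{L^2(W\times(a_1,a_1+\rho/2))}+\|D^mu\|_{L^2(D)}\big)
\end{equation}
with $C$ independent of $g$. Indeed, this is standard on the base $W\times(a_1,a_1+\rho/2)$, and one then applies the Poincar\'e inequality on vertical lines to the derivatives of order $m-1,\dots,0$ in turn. Recall also that, for an open set of class $C^0$, a function belongs to $H^k_0$ if and only if its extension by zero belongs to $H^k(\R^N)$.

\subsection{Spectral convergence}

Let $\cH$ be the operator of a closed positive form $q$, whose domain $V_0\subset V(\Omega)$ is dense and compactly embedded in $L^2(\Omega)$. We regard all resolvents as operators in $L^2(\R^N)$, by restriction and extension by zero. We write $\cH_{\Omega_\eps}\to\cH$ if $\cH_{\Omega_\eps}^{-1}\to\cH^{-1}$ in operator norm. This implies the compact convergence used in \cite{AL}, and the convergence of eigenvalues and spectral projections.

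Let $\Omega_\eps,\Omega$ be as in Section \ref{crit} or Section \ref{osc}, and let $u_\eps\in V(\Omega_\eps)$ have bounded energy $Q_{\Omega_\eps}(u_\eps)$. By \eqref{interm}, the extensions by zero are bounded in $H^k(\R^N)$. Hence, along a subsequence,
\begin{equation}\label{comp}
u_\eps\to u\in V(\Omega)\ \text{ and }\ 1_{\Omega_\eps}D^mu_\eps\rightharpoonup1_\Omega D^mu\ \text{ in }L^2(\R^N),\qquad Q_\Omega(u)\le\liminf Q_{\Omega_\eps}(u_\eps).
\end{equation}

\begin{lem}\label{gamma}
We have $\cH_{\Omega_\eps}\to\cH$ provided that the following two conditions hold.
\begin{itemize}
\item[\rm(L)] In \eqref{comp}, $u\in V_0$ and $q(u)\le\liminf Q_{\Omega_\eps}(u_\eps)$.
\item[\rm(R)] For every $\varphi$ in a dense subset of $V_0$ and every $\sigma>0$ there are $\varphi_\eps\in V(\Omega_\eps)$ with $\varphi_\eps\to\varphi$ in $L^2(\R^N)$ and $\limsup Q_{\Omega_\eps}(\varphi_\eps)\le q(\varphi)+\sigma$.
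\end{itemize}
\end{lem}
\begin{proof}
Let $f_\eps\rightharpoonup f$ in $L^2(\R^N)$. The function $u_\eps=\cH_{\Omega_\eps}^{-1}f_\eps$ minimizes $Q_{\Omega_\eps}(\cdot)-2(f_\eps,\cdot)$ and has bounded energy. By (L) and (R), every limit as in \eqref{comp} minimizes $q(\cdot)-2(f,\cdot)$. Thus $u_\eps\to\cH^{-1}f$ strongly. Since $\cH^{-1}$ is compact and $f_\eps$ is an arbitrary weakly convergent sequence, norm convergence follows.
\end{proof}

\subsection{Graphs and potentials}

Let $\cX=H^{\ell+1}(\R^N)\cap W^{1,\infty}(\R^N)$ and $\cX_0=H^s(\R^{N-1})\cap W^{1,\infty}(\R^{N-1})$, each with the sum of the two norms. We use the Gagliardo--Nirenberg inequality \cite{Ni}
\begin{equation}\label{GN}
\|D^n\phi\|_{2\ell/n}\le C\|\phi\|_\infty^{1-n/\ell}\|D^\ell\phi\|_2^{n/\ell},\qquad1\le n\le\ell .
\end{equation}

\begin{lem}\label{graph}
If $\|v\|_\cX$ is small enough, the zero set of $x_N+v$ is the graph of a function $h$ with $\|h\|_{\cX_0}\le C\|v\|_\cX$. Conversely, if $\|h\|_{\cX_0}$ is small enough, its graph is the zero set of $x_N+v$ for some $v$ with $\|v\|_\cX\le C\|h\|_{\cX_0}$.
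\end{lem}
\begin{proof}
The map $x\mapsto y=x+v(x)e_N$ is bi-Lipschitz, with inverse of the form $y\mapsto y+v'(y)e_N$. We claim that $\|v'\|_\cX\le C\|v\|_\cX$. By mollification we may assume $v$ smooth. We have $v'(y)=-v(x)$ and $\nabla v'(y)=-\nabla v(x)/(1+\partial_Nv(x))$. Differentiating $\ell$ more times gives a sum of products $\prod_\nu D^{n_\nu}\nabla v(x)$, with $n_\nu\ge1$, $\sum n_\nu=\ell$ and bounded coefficients. The claim follows from \eqref{GN} and H\"older's inequality. The first statement follows by taking the trace $h=v'(\cdot,0)$.

For the converse put $v'(y)=\theta(y_N)\int h(\bar y+y_N\bar z)\varphi(\bar z)\,d\bar z$, where $\varphi$ is a mollifier and $\theta$ is a cutoff equal to $1$ near $0$. Differentiation under the integral and Plancherel's theorem give $\|v'\|_\cX\le C\|h\|_{\cX_0}$. Now apply the claim with the roles of $v$ and $v'$ exchanged.
\end{proof}

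Let $G_n$ be the Bessel kernel of order $n$ in $\R^N$. Its behavior at the origin shows that, for $f\ge0$ and fixed $L>0$,
\begin{equation}\label{bessel}
\int_0^Lr^n\fint_{B(x,r)}f\;\frac{dr}r\le C_L\,G_n*f(x).
\end{equation}

\begin{lem}\label{trunc}
Let $n\in\mathbb N$ and $0\le f\in L^2(\R^N)$. There is $\chi$ with $0\le\chi\le1$ and $\|\chi\|_{H^n}\le C\|f\|_2$, such that $\chi=1$ on the open set $\{G_n*f>1\}$.
\end{lem}
\begin{proof}
For $n<N$ this is the truncation theorem \cite[Thm.~3.3.3]{AH}, with $\chi$ a smooth function of $G_n*f$. For $n\ge N$, the Sobolev embedding shows that the set meets at most $C\|f\|_2^2$ cubes of the unit lattice. We take a smooth cutoff of their union.
\end{proof}

\section{A necessary and sufficient condition for stability}\label{crit}

Let $\Omega\in C^m(\mathcal A)$ and $\Omega_\eps\in C^0(\mathcal A)$. In each chart let $g$ and $g_\eps$ describe the two boundaries, and assume that
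$$h_\eps:=g_\eps-g\to0\quad\text{uniformly}.$$
No other bound on $g_\eps$ is imposed. For $0\le f\in L^2(\R^N)$ and $X=(\bar x,\tau)$ with $\tau\ge0$, put
$$\cK f(X)=\int_0^1\frac{r^m}{(\tau+r)^k}\fint_{B(X,r)}f\;\frac{dr}r,\qquad
\Capa(\Delta)=\inf\{\|f\|_2^2:\ f\ge0,\ \cK f\ge1\text{ on }\Delta\}.$$
The variable $\tau$ stands for the depth below the boundary. For $\tau=0$ we have $c\,\cK f\le G_\ell*f\le C(\cK f+\|f\|_2)$. Therefore $\Capa(E_\eps\times\{0\})\to0$ if and only if the usual Bessel capacity $C_{\ell,2}(E_\eps\times\{0\})$ in $\R^N$ tends to zero.

\begin{defn}[Condition S]
Condition (S) holds if, for every chart and every open set $W'\Subset W$, there are $\tilde h_\eps\in\cX_0$ with $\|\tilde h_\eps\|_{\cX_0}\to0$ and $\Capa(\Delta_\eps)\to0$, where
$$\Delta_\eps=\{(\bar x,0):\bar x\in W',\ h_\eps(\bar x)\ne\tilde h_\eps(\bar x)\}\cup\{(\bar x,\tau):\bar x\in W',\ 0<\tau<\tilde h_\eps(\bar x)-h_\eps(\bar x)\}.$$
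\end{defn}

Thus an outward spike of $\Omega_\eps$ counts only through its base, while an inward spike counts with its whole length.

\begin{thm}\label{main1}
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $\cH_{\Omega_\eps}\to\cH_\Omega$.
\item[\rm(b)] $\lambda_n(\Omega_\eps)\to\lambda_n(\Omega)$ for every $n$.
\item[\rm(c)] For every $u\in H^m(\R^N)$ with $u|_\Omega\in V(\Omega)$ there are $u_\eps\in V(\Omega_\eps)$ with $\|u_\eps-u\|_{H^m(\Omega_\eps)}\to0$.
\item[\rm(d)] Condition {\rm(S)} holds.
\end{itemize}
\end{thm}

The substance of the theorem is the equivalence of (c) and (d), proved in Sections \ref{suff} and \ref{nec}.

\begin{proof}[Proof that {\rm(a), (b), (c)} are equivalent]
By \eqref{comp} and Lemma \ref{gamma}, (c) implies (a), and (a) implies (b). Assume (b). It suffices to obtain (c) along a subsequence of any given sequence. By \eqref{comp}, orthonormal eigenfunctions $\varphi_n^\eps$ converge along a subsequence to orthonormal functions $\varphi_n\in V(\Omega)$ with $Q_\Omega(\varphi_n)\le\lambda_n(\Omega)$. By induction on $n$ and the variational principle, equality holds and the $\varphi_n$ form a complete system of eigenfunctions. Since the energies converge, the weak convergence in \eqref{comp} is strong. By \eqref{interm}, (c) holds for any extension of $\varphi_n$. The general case follows by density, because $\|u\|_{H^m(\Omega_\eps)}\to\|u\|_{H^m(\Omega)}$ for fixed $u\in H^m(\R^N)$.
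\end{proof}

\begin{corol}\label{rigid}
If $m-k>N/2$, then $\cH_{\Omega_\eps}\to\cH_\Omega$ if and only if $\|h_\eps\|_{H^s(W')}\to0$ for every chart and every $W'\Subset W$.
\end{corol}
\begin{proof}
By H\"older's inequality $\cK f\le C\|f\|_2$, so nonempty sets have capacity at least $c$. Hence (S) forces $h_\eps=\tilde h_\eps$ on $W'$. Conversely $\cX_0=H^s(\R^{N-1})$ by the Sobolev embedding, so we may take for $\tilde h_\eps$ the product of $h_\eps$ and a cutoff.
\end{proof}

\begin{corol}\label{lip}
Let the $g_\eps$ be uniformly Lipschitz. Then $\cH_{\Omega_\eps}\to\cH_\Omega$ if and only if, for every chart and every $W'\Subset W$, there are $\tilde h_\eps\to0$ in $\cX_0$ with
$$C_{\ell,2}\big(\{\bar x\in W':h_\eps(\bar x)\ne\tilde h_\eps(\bar x)\}\times\{0\}\big)\to0 .$$
\end{corol}
\begin{proof}
Condition (S) clearly implies this one. Conversely, apply it on a set $W''$ with $W'\Subset W''\Subset W$. We get $f$ with $\|f\|_2\to0$ and $\cK f(\bar y,0)\ge1$ at all $\bar y\in W''$ where $h_\eps\ne\tilde h_\eps$. Let $X=(\bar x,\tau)\in\Delta_\eps$ with $\tau>0$. By the Lipschitz bound, $\cK f(\bar y,0)\ge1$ for all $\bar y\in B(\bar x,c\tau)$, with $c\le1$. We average this inequality over $\bar y$ and split the integral in $r$.

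The range $r>1/4$ contributes at most $C\|f\|_2$, and $\tau<r<1/4$ contributes at most $C\cK f(X)$. For $r<\tau$ we use $\fint_{B((\bar y,0),r)}f\le CMf(\bar y,r)$, and obtain at most $C\tau^\ell\fint_{B(X,2\tau)}Mf\le C\cK(Mf)(X)$. Hence $\cK(Mf)\ge c$ on $\Delta_\eps$, and $\Capa(\Delta_\eps)\le C\|f\|_2^2$.
\end{proof}

\begin{rem}
In particular, $h_\eps\to0$ in $H^s\cap W^{1,\infty}$ is sufficient for stability. The hypothesis of \cite[Thm.~4]{FL} is that $\|D^\beta h_\eps\|_\infty=o(\kappa_\eps^{s-|\beta|})$ for $|\beta|\le m$ and some $\kappa_\eps\to0$. That of \cite[Lemma 6.2]{AL} is the same with $m-\frac12$ in place of $s$. Both are special cases, since $\|h\|_{H^s}^2\le C\|h\|_{H^\ell}\|h\|_{H^{\ell+1}}$.

The restriction in Corollary \ref{rigid} cannot be dropped. If $m-k\le N/2$, points have zero $C_{\ell,2}$ capacity. So $h_\eps=\eps\varphi(\bar x/\eps)$ is a stable perturbation for every compactly supported Lipschitz $\varphi$, even if $\varphi\notin H^s$.
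\end{rem}

\section{Sufficiency (proof of Theorem \ref{main1}, (d) implies (c))}\label{suff}

By a partition of unity we may work in one chart. The map $x\mapsto(\bar x,x_N-g(\bar x))$ preserves $H^m$ and $H^k_0$, so we may assume $g=0$. Functions $x_N^k\psi$ with $\psi\in C_c^\infty(\R^N)$ are dense in $H^m\cap H^k_0$ of the half space. To see this, mollify in $\bar x$ and subtract the Taylor polynomial in $x_N$ times a cutoff; what remains is in $H^m_0$.

We drop the index $\eps$. Let $W'\Subset W$ be a cuboid and $D=\{\bar x\in W',\ -1<x_N<h(\bar x)\}$. It is enough to construct $U$ such that $\|U-x_N^k\|_{H^m(D)}\to0$ and the extension of $U$ by zero above the graph is locally in $H^k$. Then $\psi U$ approximates $x_N^k\psi$.

Take $\tilde h$ as in (S) and $f$ with $\cK f\ge1$ on $\Delta$, so that $\delta=\|\tilde h\|_{\cX_0}+\|f\|_2\to0$. Put
$$\tilde D=\{x_N<\tilde h(\bar x)\},\quad\tau(x)=\tilde h(\bar x)-x_N,\quad\tilde f(x)=f(\bar x,\tau(x)),\quad\Sigma=\{x:(\bar x,\tau(x))\in\Delta\}.$$
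Let $\{R\}$ be the Whitney cubes of $\tilde D$, with sides $r_R$, and $\{\phi_R\}$ the associated partition of unity \cite[Ch.~VI]{St}. On $\supp\phi_R$ we have $\tau\approx r_R$. There are $c_0>0$ and dilated cubes $R^*$ with bounded overlap such that $B(x,c_0\tau(x))\subset R^*$ for $x\in\supp\phi_R$.

The map $x\mapsto(\bar x,\tau(x))$ is a measure preserving, $2$-Lipschitz involution. Hence every $x\in\Sigma$ satisfies at least one of
\begin{align}
&\int_{c_0\tau}^2r^\ell\fint_{B(x,r)}\tilde f\;\frac{dr}r\ge c,\label{large}\\
\tau>0\quad\text{and}\quad&\tau^{-k}\int_0^{c_0\tau}r^m\fint_{B(x,r)}\tilde f\;\frac{dr}r\ge c.\label{small}
\end{align}

\emph{Step 1: regularization.} For $\phi\in H^{\ell}(\R^N)$ put $\phi^\sharp=\sum_R\phi_R\Pi_R\phi$ on $\tilde D$. Here $\Pi_R$ is the projection in $L^2(R)$ onto the polynomials of degree at most $\ell$. Then
\begin{equation}\label{sharp}
|D^i\phi^\sharp|\le C\tau^{n-i}M(D^n\phi)\qquad\text{for }0\le n\le\min\{i,\ell+1\},
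\end{equation}
whenever $D^n\phi\in L^2$. Indeed, the Poincar\'e inequality on $B=B(x,C\tau)$ gives a polynomial $\pi$ of degree less than $n$ (zero if $n=0$) with $\fint_B|\phi-\pi|\le C\tau^n\fint_B|D^n\phi|$. Now differentiate $\phi^\sharp-\pi=\sum\phi_R\Pi_R(\phi-\pi)$.

\emph{Step 2: the points satisfying \eqref{large}.} By Lemma \ref{graph}, the graph of $\tilde h$ is the zero set of $w=x_N+v$, with $\|v\|_\cX\le C\delta$. If $x$ satisfies \eqref{large}, then by \eqref{bessel} we have $G_\ell*\tilde f\ge c$ at $x$ and on every cube $R$ with $x\in\supp\phi_R$. Lemma \ref{trunc}, applied to $C\tilde f$, gives $\chi$ with $0\le\chi\le1$ and $\|\chi\|_{H^\ell}\le C\delta$, such that $\chi^\sharp=1$ in $\tilde D$ near all these points. Define
$$U_1=(1-\chi^\sharp)(x_N+v^\sharp)^k .$$
Since $|w|\le C\tau$ on $R$, we have $|D^i(x_N+v^\sharp)|\le C\tau^{1-i}$ and $|D^i(1-\chi^\sharp)|\le C\tau^{-i}$ for all $i\ge0$. Thus
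\begin{equation}\label{U1}
|D^iU_1|\le C\tau^{k-i},\qquad 0\le i\le m.
\end{equation}
Put $\mathsf g_0=1$ and $\mathsf g_n=M(D^n\chi)+M(D^{n+1}v)$ for $1\le n\le\ell$. By \eqref{GN}, $\|\mathsf g_n\|_{2\ell/n}\le C\delta^{n/\ell}$. Each term of $D^mU_1$ has the form
$$D^{i_0}(1-\chi^\sharp)\prod_{\nu=1}^kD^{i_\nu}(x_N+v^\sharp),\qquad i_0+\dots+i_k=m .$$
Since $m-k=\ell$, we can choose integers $0\le n_0\le i_0$ and $0\le n_\nu\le(i_\nu-1)_+$ with $n_0+\dots+n_k=\ell$. By \eqref{sharp} the term is bounded by $C\tau^{k-m+\ell}\prod\mathsf g_{n_\nu}=C\prod\mathsf g_{n_\nu}$. H\"older's inequality gives $\|D^mU_1\|_{L^2(\tilde D)}\le C\delta$.

\emph{Step 3: the points satisfying \eqref{small}.} Rescale $R$ to unit size and apply Lemma \ref{trunc} with $n=m$ to the function $Cr_R^\ell(\tilde f1_{R^*})(r_R\,\cdot)$. By \eqref{bessel} we obtain $\chi_R$, equal to $1$ near every point of $\Sigma\cap\supp\phi_R$ satisfying \eqref{small}, with
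$$\sum_{i=0}^mr_R^{2(i-\ell)}\|D^i\chi_R\|_2^2\le C\|\tilde f\|_{L^2(R^*)}^2 .$$
Set $U=U_1(1-\sum_R\phi_R\chi_R)$ in $\tilde D$ and $U=0$ elsewhere. By \eqref{U1} and the bounded overlap,
\begin{equation}\label{U2}
\int_{\tilde D}\tau^{2(i-m)}|D^i(U-U_1)|^2\le C\delta^2,\qquad0\le i\le m .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{U1} and \eqref{U2}, $\tau^{i-k}D^iU$ is square integrable on bounded subsets of $\tilde D$ for $i\le k$. Hence $U\in H^k_{\rm loc}(\R^N)$. The points of $\tilde D$ over $W'$ that lie above the graph of $h$ belong to $\Sigma$, so $U=0$ almost everywhere above this graph.

The points of $D\cap\partial\tilde D$ belong to $\Sigma$ and satisfy \eqref{large}, so $U$ vanishes near them. Thus $U\in H^m_{\rm loc}(D)$ and $\|D^mU\|_{L^2(D)}\le C\delta$. Finally, $U\to x_N^k$ in $L^2(W'\times(-1,-\frac12))$ and $D^mx_N^k=0$. By \eqref{interm}, $\|U-x_N^k\|_{H^m(D)}\to0$. \hfill$\Box$

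\section{Necessity (proof of Theorem \ref{main1}, (c) implies (d))}\label{nec}

The domains $\Omega_\eps$ need not have uniformly bounded extension operators, so we argue along segments. We follow the zero set of $\partial_N^{k-1}u_\eps$ through decreasing scales, and stop when the accumulated energy exceeds a threshold.

\subsection{Estimates along segments}

We again flatten the chart and drop $\eps$ from $h_\eps$. Fix $W'\Subset W''\Subset W$ and $r_0>0$ with $200r_0<\min\{1,\rho,\operatorname{dist}(W',\partial W'')\}$, and put $r_j=2^{-j}r_0$. We may assume $|h|<r_0/4$.

Apply (c) to a function equal to $u_0=x_N^k/k!$ on $W''\times(-2r_0,2r_0)$. We may take $u_\eps$ of class $C^m$ inside $\Omega_\eps$, because the Meyers--Serrin construction changes a function by an arbitrarily small element of $H^m_0$. Let $\theta$ be smooth, with $\theta=0$ for $x_N\le-r_0$ and $\theta=1$ for $x_N\ge-r_0/2$. On $D=\{\bar x\in W'',\ x_N<h(\bar x)\}$ put
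$$u=u_0+\theta(x_N)(u_\eps-u_0),\qquad w=\partial_N^{k-1}u,\qquad F=|D^mu|\,1_D .$$
Then $\|F\|_2\to0$. Choose $\eta=\eta_\eps>0$ with $\eta\to0$ and $\|F\|_2\le\eta^2$.

Near the graph of $h$, the functions $\partial_N^iu$ with $i<k$ are $H^1$ limits of smooth functions vanishing near the graph. A subsequence of these converges locally uniformly on almost every vertical line, and on almost every open ray from any given point. Therefore:
\begin{itemize}
\item[(Z)] along such lines and rays, $\partial_N^iu$ tends to zero at the points of the graph, for $i<k$.
\end{itemize}
For $p\in D$ let $T_p$ be the Taylor polynomial of $w$ of degree $\ell$, and $\mathsf T_p$ that of $u$ of degree $m-1$. Let $B$ be a ball of radius $20r_j$ lying over $W''$. For $p,y\in B$ put $J_j(p,y)=r_j^{\ell-1}\int_{[p,y]}F$. We have the following three facts.
\begin{itemize}
\item[(T1)] If $[p,y]\subset D$, then $r_j^{-1}|T_p-T_y|+r_j^{-k}|\mathsf T_p-\mathsf T_y|\le CJ_j(p,y)$ on $B$.
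\item[(T2)] For each $p\in B\cap D$ and almost every $y\in B$: if $[p,y]\not\subset D$, then $\min_{[p,y]}|T_p|\le Cr_jJ_j(p,y)$.
\item[(T3)] $\fint_B\fint_BJ_j(p,y)\,dp\,dy\le Cr_j^\ell\fint_BF$.
\end{itemize}
The first is Taylor's formula. The second is Taylor's formula up to the first exit point, together with (Z). The third follows from polar coordinates and Fubini's theorem. We also use the equivalence of all norms on polynomials of bounded degree.

\subsection{The stopping time}

Let $F^*(\bar y,\cdot)$ be the symmetric decreasing rearrangement of $F(\bar y,\cdot)$. Then $\|F^*\|_2=\|F\|_2$, and $\int_{B((\bar x,t),r)}F\le\int_{B((\bar x,0),r)}F^*$ for all $t$. Define
$$E_j(\bar x)=r_j^{\ell-N}\int_{B((\bar x,0),40r_j)}F^*,\qquad S_j=E_0+\dots+E_j .$$
We call $(\bar x,j)$ \emph{good} if $\bar x\in W'$ and $S_j(\bar x)\le\eta$. Level $0$ is always good, since $E_0\le C\eta^2$.

\begin{lem}\label{chain}
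Let $\bar x\in W'$. For all $j$ such that $(\bar x,j)$ is good we can choose points $z_j=(\bar x,t_j)$ and $p_j\in D$ with the following properties. Write $P_j=T_{p_j}$, $B_j=B(z_j,20r_j)$ and $L_j=B_j\cap\{y_N<t_j-r_j/4\}$. Then $t_0=0$, $P_0=x_N$, and
\begin{itemize}
\item[\rm(i)] $P_j(z_j)=0$, and $|\nabla P_j-e_N|\le CS_j$ on $B_j$;
\item[\rm(ii)] $p_j\in L_j$ and $\fint_{B_j}J_j(p_j,y)\,dy\le CE_j$;
\item[\rm(iii)] $|t_j-t_{j-1}|+\sup_{B_{j-1}}|P_j-P_{j-1}|\le Cr_jE_{j-1}$ if $j\ge1$.
\end{itemize}
Moreover, for almost every $y\in L_j$,
\begin{equation}\label{see}
J_j(p_j,y)\le c\quad\Longrightarrow\quad[p_j,y]\subset D .
\end{equation}
\end{lem}
\begin{proof}
By (i), $P_j\le-r_j/5$ on the convex set $L_j$. So \eqref{see} follows from (T2).

By (T3) and Chebyshev's inequality there is $p_0\in B(z_0-2r_0e_N,r_0/2)$ satisfying (ii). Near $p_0$ we have $w=x_N$. Given level $j$, we use (ii), (T3) and Chebyshev's inequality to choose $p_{j+1}\in B(z_j-r_je_N,r_j/4)$ for which \eqref{see} is valid and
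$$J_j(p_j,p_{j+1})\le CE_j,\qquad\fint_{B_j}J_j(p_{j+1},y)\,dy\le Cr_j^\ell\fint_{B_j}F\le CE_{j+1}.$$
By \eqref{see} and (T1), $|P_{j+1}-P_j|\le Cr_jE_j$ on $B_j$. Hence $P_{j+1}$ has a zero $z_{j+1}$ on the vertical line through $z_j$, with $|z_{j+1}-z_j|\le Cr_jE_j$. In particular $B_{j+1}\subset B_j$ and $p_{j+1}\in L_{j+1}$. This proves (ii) and (iii). The constant in (ii) comes from (T3) alone, and it determines the constant in (iii), so neither depends on $j$. Summing the bounds $|\nabla P_{i+1}-\nabla P_i|\le CE_i$ over the nested balls gives (i).
\end{proof}

\begin{lem}\label{compare}
Let $(\bar x,j)$ and $(\bar x',j)$ be good, with $|\bar x-\bar x'|\le2r_j$. Denote by primes the objects attached to $\bar x'$. Then $|t_j-t_j'|\le C\eta r_j$, and $|P_j-P_j'|\le Cr_j(E_j+E_j')$ on $B_j$.
\end{lem}
\begin{proof}
This is trivial for $j=0$. If it holds for $j-1$, then $|t_j-t_j'|\le r_j$ by Lemma \ref{chain}(iii). So $L_j\cap L_j'$ contains a ball of radius $r_j$. By Lemma \ref{chain}(ii) and \eqref{see}, this ball contains a point $y$ such that both segments $[p_j,y]$, $[p_j',y]$ lie in $D$, with $J_j(p_j,y)\le CE_j$ and $J_j(p_j',y)\le CE_j'$. Comparing $P_j$ and $P_j'$ with $T_y$ by (T1) gives the second estimate. The first then follows from Lemma \ref{chain}(i), with a constant independent of $j$.
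\end{proof}

\begin{lem}\label{flat}
Let $(\bar x,j)$ be good. For all $\bar y\in B(\bar x,r_j)$ outside a set of relative measure $C\sqrt\eta$, condition {\rm(Z)} holds on the vertical line over $\bar y$, $|h(\bar y)-t_j|\le C\sqrt\eta\,r_j$, and
\begin{equation}\label{col}
|w(y)-(y_N-t_j)|\le C\sqrt\eta\,r_j\qquad\text{for }y=(\bar y,y_N)\in D,\ |y_N-t_j|<10r_j .
\end{equation}
\end{lem}
\begin{proof}
Call $\bar y$ \emph{regular} if its vertical line satisfies three conditions:
\begin{itemize}
\item it satisfies (Z);
\item it contains a point $y^0$ with $r_j<t_j-y^0_N<2r_j$, $[p_j,y^0]\subset D$ and $J_j(p_j,y^0)\le\sqrt\eta$;
\item $r_j^{\ell-1}\int_{|t-t_j|<10r_j}F(\bar y,t)\,dt\le\sqrt\eta$.
\end{itemize}
By Lemma \ref{chain} and Chebyshev's inequality, the irregular points have relative measure at most $C\sqrt\eta$.

Let $\bar y$ be regular. Its vertical line meets $D$ in an interval, so (T1) gives $|T_y-P_j|\le C\sqrt\eta\,r_j$ on $B_j$ for all $y$ as in \eqref{col}. This proves \eqref{col}. By (Z), either $|h(\bar y)-t_j|\le C\sqrt\eta\,r_j$, and we call $\bar y$ \emph{flat}, or $h(\bar y)\ge t_j+10r_j$, and we call it \emph{tall}. Let $\mu_f$ and $\mu_t$ be the relative measures of the flat and of the tall regular points.

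Take $y$ over a tall point and $y'$ over a flat point, both at heights in $(t_j+r_j,t_j+2r_j)$. Then $y\in D$, $y'\notin D$, and $T_y\ge r_j/2$ on $[y,y']$. By (T2), $J_j(y,y')\ge c$ for almost every such pair. By (T3),
$$\mu_f\,\mu_t\le C\eta .$$
We claim that $\mu_t\le2C\eta$. For $j=0$ there are no tall points. If the claim holds at level $j-1$, then the points that are not flat at that level have relative measure $O(\sqrt\eta)$. A point that is flat at level $j-1$ is not tall at level $j$. Hence $\mu_t=O(\sqrt\eta)$ at level $j$, so $\mu_f\ge1/2$, and the displayed inequality gives the claim.
\end{proof}

\subsection{Construction of $\tilde h$}

For each $j$ take a partition of unity $\{\varphi_{j\nu}\}_\nu$ of $\R^{N-1}$, with supports of diameter at most $r_j$ and bounded overlap, and with $|D^i\varphi_{j\nu}|\le C_ir_j^{-i}$. Call $(j,\nu)$ \emph{active} if $\supp\varphi_{j\nu}$ contains a point $\bar x_{j\nu}$ such that $(\bar x_{j\nu},j)$ is good. Fix one such point, and let $P_{j\nu}$, $t_{j\nu}$ be given by Lemma \ref{chain} at it. Let $\theta_1\in C_c^\infty(-3,3)$ equal $1$ on $[-2,2]$, and set
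$$v_j(x)=\sum\varphi_{j\nu}(\bar x)\,\varphi_{j+1,\nu'}(\bar x)\,\theta_1\Big(\frac{x_N-t_{j\nu}}{r_j}\Big)\big(P_{j+1,\nu'}-P_{j\nu}\big)(x),\qquad v=\sum_{j\ge0}v_j .$$
The first sum runs over the active pairs $(j,\nu)$ and $(j+1,\nu')$. Define $\bar E_j$ like $E_j$, with $41$ in place of $40$. By Lemmas \ref{chain}(iii) and \ref{compare},
\begin{equation}\label{vj}
|D^iv_j(x)|\le Cr_j^{1-i}\bar E_j(\bar x),\qquad0\le i\le\ell+2 .
\end{equation}

Suppose that $x\in\supp v_n$. Then there is a good pair $(\bar x',n)$ with $|\bar x-\bar x'|\le r_n$. For $1\le j\le n$ we have $\bar E_j(\bar x)\le CE_{j-1}(\bar x')$, while $\bar E_0\le C\eta^2$. Thus $\sum_{j\le n}\bar E_j(\bar x)\le C\eta$. It follows that
\begin{equation}\label{vlip}
|v_j|\le C\eta r_j,\qquad\|v\|_{W^{1,\infty}}\le C\eta .
\end{equation}

Next, $\bar E_j(\bar x)\le Cr_j^\ell MF^*(\bar x,t)$ for $r_j<t<2r_j$, and $v_j(\bar x,\cdot)$ is supported in a set of length at most $Cr_j$. So \eqref{vj} gives
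$$\|D^iv_j\|_2\le Cr_j^{\ell+1-i}d_j,\qquad d_j=\|MF^*\|_{L^2(\{r_j<x_N<2r_j\})},\qquad\sum_jd_j^2\le C\eta^4 .$$
We use this with $i=0$ and $i=\ell+2$. The part of $v_j$ with frequencies of size $r_n^{-1}$ (at most $r_0^{-1}$ if $n=0$) then has $H^{\ell+1}$ norm at most $C2^{-|n-j|}d_j$. By Plancherel's theorem and Young's inequality, $\|v\|_{H^{\ell+1}}\le C\eta^2$.

By Lemma \ref{graph}, the zero set of $x_N+v$ is the graph of a function $\tilde h$ with $\|\tilde h\|_{\cX_0}\le C\eta$. We claim that
\begin{equation}\label{close}
|\tilde h(\bar x)-t_n|\le C\eta r_n\qquad\text{if $(\bar x,n)$ is good.}
\end{equation}
Indeed, all pairs $(j,\nu)$ with $j\le n$ and $\varphi_{j\nu}(\bar x)\ne0$ are active. They satisfy $|t_n-t_{j\nu}|\le C\eta r_j$, so the factors $\theta_1$ equal $1$ at $z_n$. The sum therefore telescopes, and by Lemma \ref{compare}
$$t_n+\sum_{j<n}v_j(z_n)=\sum_\nu\varphi_{n\nu}(\bar x)P_{n\nu}(z_n)=O(\eta r_n).$$
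By \eqref{vlip} we get $|t_n+v(z_n)|\le C\eta r_n$, and \eqref{close} follows.

\subsection{The capacity of the defect}

Put $\tilde F(\bar y,\tau)=F(\bar y,\tilde h(\bar y)-\tau)$. We show that
\begin{equation}\label{goal}
\cK(F^*+\tilde F)\ge c\eta\quad\text{on }\Delta .
\end{equation}
This gives $\Capa(\Delta)\le C\eta^{-2}\|F\|_2^2\le C\eta^2$ and completes the proof.

Suppose first that $(\bar x,j)$ is not good and $0\le\tau<2r_j$. For $i\le j$ and $42r_i<r<84r_i$, the ball $B((\bar x,\tau),r)$ contains $B((\bar x,0),40r_i)$. Therefore
\begin{equation}\label{bad}
\cK F^*(\bar x,\tau)\ge cS_j(\bar x)\ge c\eta .
\end{equation}
If $(\bar x,j)$ is good for all $j$, then $t_j\to\tilde h(\bar x)$ by \eqref{close}. Also $t_j\to h(\bar x)$, by Lemma \ref{flat} and the continuity of $h$. So $h(\bar x)=\tilde h(\bar x)$, and \eqref{bad} proves \eqref{goal} at the points of $\Delta$ with $\tau=0$.

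Now let $(\bar x,\tau)\in\Delta$ with $\tau>0$, so that $x=(\bar x,\tilde h(\bar x)-\tau)\notin\overline D$. Choose $j$ with $r_j\le\tau<2r_j$. By \eqref{bad} we may assume that $(\bar x,j)$ is good. Then $x\in L_j$ by \eqref{close}.

By Lemma \ref{chain} and (T1), for all $y\in L_j$ outside a set of relative measure $C\sqrt\eta$ we have
\begin{equation}\label{most}
y\in D,\qquad|\mathsf T_y-\mathsf T_{p_j}|\le C\sqrt\eta\,r_j^k\ \text{ on }B_j .
\end{equation}
On the vertical lines given by Lemma \ref{flat}, we integrate \eqref{col} $k-1$ times from the graph, using (Z). This gives $u(y)=(y_N-t_j)^k/k!+O(\sqrt\eta\,r_j^k)$. Hence the polynomial $\mathsf T_{p_j}-(y_N-t_j)^k/k!$ is $O(\sqrt\eta\,r_j^k)$ on a subset of $B_j$ of relative measure at least $c$. By the Remez inequality the same bound holds on all of $B_j$. Consequently $|\mathsf T_y|\ge cr_j^k$ on $L_j$, for every $y$ satisfying \eqref{most}.

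For almost every such $y$, the segment from $y$ to $x$ first leaves $D$ at a point $z\ne x$ where $u$ tends to zero. Taylor's formula gives
$$cr_j^k\le|\mathsf T_y(z)|\le C\int_{[y,z]}|z-\xi|^{m-1}F(\xi)\le C\int_{[y,x]}|x-\xi|^{m-1}F(\xi).$$
We average over $y$, using polar coordinates centered at $x$, and obtain
$$cr_j^k\le\int_{B(x,40r_j)}|x-\xi|^{m-N}F(\xi)\,d\xi\le C\int_0^{80r_j}r^m\fint_{B(x,r)}F\;\frac{dr}r\le Cr_j^k\,\cK\tilde F(\bar x,\tau).$$
This proves \eqref{goal}. \hfill$\Box$

\section{Oscillating boundaries}\label{osc}

We now take the geometry of \cite{AL,FL,F}. Let $W\subset\R^{N-1}$ be a bounded Lipschitz domain and $Y=(-\frac12,\frac12)^{N-1}$. Let $b\ge0$ be a non-constant $Y$-periodic function of class $C^m$, and let $\alpha>0$. Set
$$\Omega=W\times(-1,0),\qquad\Omega_\eps=\{\bar x\in W,\ -1<x_N<a\,b(\bar x/\eps)\},\qquad a=\eps^\alpha .$$
For $k\le j\le m$ put
$$V_j=\{u\in V(\Omega):\ \partial_N^iu=0\text{ on }W\times\{0\}\text{ for all }i<j\}.$$
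Thus $V_k=V(\Omega)$, and $V_m$ carries Dirichlet conditions on $W\times\{0\}$. Let $\alpha_n=s/n$ for $1\le n\le\ell$, and let $\alpha_0=\infty$, $\alpha_{\ell+1}=0$. Note that $\alpha_\ell>1$.

To describe the strange terms, extend $A$ to a Hermitian form. For $\xi\in\R^{N-1}\setminus\{0\}$ and a complex valued $\omega\in H^m(-\infty,0)$ define
\begin{align*}
I(\bar x,\xi;\omega)&=\int_{-\infty}^0A(\bar x,0)\big[D_y^m\big(e^{\ii\xi\cdot\bar y}\omega(y_N)\big)\big]\,dy_N,\\
\Theta(\bar x,\xi)&=\min\{I(\bar x,\xi;\omega):\ \omega^{(i)}(0)=0\text{ for }i<k-1,\ \omega^{(k-1)}(0)=1\}.
\end{align*}
By ellipticity and scaling, $\Theta(\bar x,\xi)\approx|\xi|^{2s}$. Denoting Fourier coefficients on $Y$ by a hat, we put
\begin{equation}\label{gam}
\gamma_n(\bar x)=\frac1{(n!)^2}\ \min_{P\text{ monic of degree }n}\ \sum_{\mu\in\mathbb Z^{N-1}\setminus\{0\}}\Theta(\bar x,2\pi\mu)\,\big|\widehat{P(b)}(\mu)\big|^2 .
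\end{equation}
Since $b$ takes infinitely many values, the functions $1,b,\dots,b^\ell$ are linearly independent. Hence the minimum is attained and $0<\gamma_n<\infty$. Moreover $\gamma_n(\bar x)$ is increasing and homogeneous of degree one as a function of the form $A(\bar x,0)$. So it is continuous wherever the coefficients are.

\begin{thm}\label{main2}
The following statements hold.
\begin{itemize}
\item[\rm(i)] If $\alpha_{n+1}<\alpha<\alpha_n$ with $0\le n\le\ell$, then $\cH_{\Omega_\eps}$ converges to the operator of the form $Q_\Omega$ on $V_{k+n}$.
\item[\rm(ii)] If $\alpha=\alpha_n$ with $1\le n\le\ell$, and the coefficients are continuous near $\overline W\times\{0\}$, then $\cH_{\Omega_\eps}$ converges to the operator of the form
$$Q_\Omega(u)+\int_W\gamma_n(\bar x)\,\big|\partial_N^{k+n-1}u(\bar x,0)\big|^2\,d\bar x,\qquad u\in V_{k+n-1}.$$
\end{itemize}
\end{thm}

\begin{example}
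For $(-\Delta)^m+1$, with the Frobenius norm of $D^mu$ as energy density, $\Theta(\bar x,\xi)=c_{m,k}|\xi|^{2s}$. For $|\xi|=1$ and $k=1$, the minimizer is $(1-\frac t2)e^t$ if $m=2$, and $(1-\frac35t+\frac2{15}t^2)e^t$ if $m=3$. This gives $c_{2,1}=3/2$ and $c_{3,1}=28/15$. If $b=1+\cos2\pi y_1$, the optimal $P$ is a shifted Chebyshev polynomial and $\gamma_n=c_{m,k}(n!)^{-2}2^{1-2n}(2\pi n)^{2s}$.

For $k=m-1$ we recover the trichotomies of \cite{AL,FL}.\footnote{For $m=2$ the resulting boundary condition is $\Delta u+\gamma_1\partial_\nu u=0$. The preprint version of \cite{AL} prints the same constant with the opposite sign.} For $m=3$, $k=1$, the condition $\partial_Nu=0$, found in \cite{F} for $3/2<\alpha<5/2$, persists for $5/4<\alpha<5/2$. At $\alpha=5/4$ the term $\gamma_2\int_W|\partial_N^2u|^2$ appears, and for $\alpha<5/4$ the limit conditions are of Dirichlet type. This answers the question in \cite[Remark 2]{F}.
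\end{example}

We prove (i) in this section and (ii) in the next one.

\subsection{Estimates for the traces}

For $f\in L^2(\R^{N-1})$ and $\mu\in\mathbb Z^{N-1}$, let $\Lambda_\mu f$ be obtained from $e^{-2\pi\ii\mu\cdot\bar x/\eps}f$ by keeping only the frequencies in the cube $(2\pi/\eps)Y$. Then $f=\sum_\mu e^{2\pi\ii\mu\cdot\bar x/\eps}\Lambda_\mu f$, and the sum is orthogonal. For any $f_0,\dots,f_\ell\in L^2$ we have
\begin{equation}\label{mod}
\Lambda_\mu\Big(\sum_ib(\cdot/\eps)^i\Lambda_0f_i\Big)=\sum_i\widehat{b^i}(\mu)\,\Lambda_0f_i,\qquad
\Big\|\sum_ib(\cdot/\eps)^i\Lambda_0f_i\Big\|_2^2\ge c\sum_i\|\Lambda_0f_i\|_2^2 .
\end{equation}
The identity follows by expanding $b^i$ in Fourier series. The inequality follows from it by Parseval's identity and the linear independence of the $b^i$ in $L^2(Y)$.

\begin{lem}\label{traces}
Let $u_\eps\in V(\Omega_\eps)$ have bounded energy, let $\zeta\in C_c^\infty(W)$, and put $f_i^\eps=\zeta\,\partial_N^{k-1+i}u_\eps(\cdot,0)/i!$ for $0\le i\le\ell$. Then
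\begin{align}
&\Big\|f_0^\eps+\sum_{i=1}^\ell a^ib(\cdot/\eps)^i\Lambda_0f_i^\eps\Big\|_2\le Ca(a+\eps)^{s-1},\label{tr1}\\
&a^i\|f_i^\eps\|_2\le C(a+\eps)^s,\qquad0\le i\le\ell .\label{tr2}
\end{align}
\end{lem}
\begin{proof}
The function $\partial_N^{k-1}u_\eps$ vanishes at height $ab(\bar x/\eps)$. Taylor's formula on vertical lines and the Cauchy--Schwarz inequality give
$$\Big\|\sum_{i=0}^\ell a^ib(\cdot/\eps)^if_i^\eps\Big\|_2\le Ca^s\|\partial_N^mu_\eps\|_{L^2(\Omega_\eps)}\le Ca^s .$$
By the trace theorem in $\Omega$, $f_i^\eps$ is bounded in $H^{s-i}(\R^{N-1})$. Hence
\begin{equation}\label{high}
\|f_i^\eps-\Lambda_0f_i^\eps\|_2\le C\eps^{s-i}.
\end{equation}
This proves \eqref{tr1}. It also gives $\|\sum_{i=0}^\ell a^ib(\cdot/\eps)^i\Lambda_0f_i^\eps\|_2\le C(a+\eps)^s$. Now \eqref{tr2} follows from \eqref{mod} and \eqref{high}.
\end{proof}

If $1\le i\le\ell$ and $\alpha<\alpha_i$, then $a^{-i}(a+\eps)^s\to0$, because $i<s$. The traces converge in $L^2$, so the limit $u$ in \eqref{comp} satisfies
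\begin{equation}\label{degen}
\partial_N^{k-1+i}u=0\ \text{ on }W\times\{0\}\qquad\text{whenever }\alpha<\alpha_i .
\end{equation}

\subsection{Test functions}

Fix a smooth $\theta(x_N)$, equal to $0$ for $x_N<-\frac12$ and to $1$ for $x_N>-\frac14$. Put $V(W)=H^m(W)\cap H^k_0(W)$.

\begin{lem}\label{dense}
The functions
\begin{equation}\label{form}
\varphi=\varphi_0+\sum_{i=j}^{m-1}\phi_i(\bar x)\,\theta(x_N)\frac{x_N^i}{i!},\qquad\varphi_0\in V_m,\quad\phi_i\in V(W),
\end{equation}
are dense in $V_j$.
\end{lem}
\begin{proof}
The norm of $H^m(\Omega)$ is equivalent to that of $L^2(-1,0;H^m(W))\cap H^m(-1,0;L^2(W))$. To see this, extend in $\bar x$ by Stein's operator and in $x_N$ by reflection, and take the Fourier transform. Expand $u\in V_j$ in a basis of $V(W)$ that is orthogonal both in $L^2(W)$ and in $H^m(W)$. The expansion converges in both of the above spaces. Its terms are $\phi(\bar x)\psi(x_N)$, where $\psi\in H^m(-1,0)$ vanishes to order $k$ at $-1$ and to order $j$ at $0$. Now subtract from $\psi$ its Taylor polynomial of degree $m-1$ at $0$, multiplied by $\theta$.
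\end{proof}

The extension of $\varphi_0$ by zero belongs to $V(\Omega_\eps)$. The other terms of \eqref{form} need a corrector. Fix $\theta_0\in C_c^\infty(\R)$ equal to $1$ near $0$.

\begin{lem}\label{corr}
Let $1\le n\le\ell$, $\alpha\ge\alpha_n$ and $j=k+n-1$, and let $P$ be a monic polynomial of degree $n$. Let $Z\in C^\infty(\R^N)$ be $Y$-periodic in $\bar y$ and vanish for large $|y_N|$, with $\partial_N^iZ(\bar y,0)=0$ for $i<k-1$. Then there are polynomials $\pi_\eps(x_N)\to x_N^j/j!$ of degree $j$, and periodic functions $Z_\eps$ supported in a fixed strip and converging in $C^m$ to
$$Z_0=Z+\theta_0(y_N)\frac{y_N^{k-1}}{(k-1)!}\big(P(b(\bar y))-\partial_N^{k-1}Z(\bar y,0)\big),$$
such that
$$U_\eps=\pi_\eps-\mathsf C_\eps,\qquad\mathsf C_\eps(x)=\frac{\eps^{n\alpha-s}}{n!}\,\eps^{m-1/2}Z_\eps(x/\eps),$$
vanishes to order $k$ on the graph of $ab(\bar x/\eps)$.
\end{lem}
\begin{proof}
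Here $\delta=a/\eps\to0$, because $\alpha>1$. Let $p$ be the polynomial with $p^{(k-1)}=P$ and $p^{(i)}(0)=0$ for $i<k-1$. Put $\pi_\eps=a^jp(x_N/a)/n!$. With $y=x/\eps$ we have
$$U_\eps=\frac{a^n\eps^{k-1}}{n!}\big(\delta^{k-1}p(y_N/\delta)-Z_\eps(y)\big).$$
Define
$$Z_\eps=Z+\theta_0(y_N)\sum_{i<k}d_i(\bar y)\frac{(y_N-\delta b(\bar y))^i}{i!},\qquad d_i=\delta^{k-1-i}p^{(i)}(b)-\partial_N^iZ(\bar y,\delta b).$$
Then $\partial_N^iU_\eps=0$ on the graph for $i<k$, and hence all derivatives of order less than $k$ vanish there. Finally, $d_i\to0$ in $C^m$ for $i<k-1$, and $d_{k-1}\to P(b)-\partial_N^{k-1}Z(\cdot,0)$ in $C^m$.
\end{proof}

For $\phi\in V(W)$ we thus have $\phi\theta U_\eps\in V(\Omega_\eps)$. The corrector is supported in a strip of width $C\eps$, where $|D^i\mathsf C_\eps|\le C\eps^{n\alpha-s}\eps^{m-i-1/2}$. Consequently $\phi\theta U_\eps\to\phi\theta x_N^j/j!$ in $L^2$ and, with errors measured in $L^2(\Omega_\eps)$,
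\begin{equation}\label{split}
D^m(\phi\theta U_\eps)=D^m\big(\phi\theta x_N^j/j!\big)-\phi D^m\mathsf C_\eps+o(1),\qquad\|\phi D^m\mathsf C_\eps\|_2\le C\eps^{n\alpha-s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}{\rm(i)}]
Condition (L) follows from \eqref{comp} and \eqref{degen}. For (R), take $\varphi$ as in \eqref{form} with $j=k+n$. Each power $x_N^i$ in it has $i=k+n'-1$ with $n'\ge n+1$, so $\alpha>\alpha_{n'}$. Replace $x_N^i/i!$ by the function $U_\eps$ of Lemma \ref{corr}, with $Z=0$ and $P(t)=t^{n'}$. By \eqref{split} the energies converge to $Q_\Omega(\varphi)$. Lemma \ref{gamma} concludes the proof.
\end{proof}

\section{The critical cases (proof of Theorem \ref{main2}(ii))}\label{critical}

Here $a^n=\eps^s$, $\delta=a/\eps\to0$ and $j=k+n-1$. We verify (L) and (R).

\subsection{The lower bound}

Let $u_\eps$ and $u$ be as in \eqref{comp}. By \eqref{degen}, $u\in V_j$. Since $u_\eps\rightharpoonup u$ in $H^m(\Omega)$,
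\begin{equation}\label{low0}
Q_{\Omega_\eps}(u_\eps)\ge Q_\Omega(u)+\int_\Omega A[D^m(u_\eps-u)]+o(1).
\end{equation}

\begin{lem}\label{lower}
Let $\bar x_0\in\overline W$, $\zeta\in C_c^\infty(W)$, and let $\theta_2\in C_c^\infty(-1,1)$ equal $1$ near $0$. Then $R_\eps=\zeta(\bar x)\theta_2(x_N)(u_\eps-u)$ satisfies
$$\liminf\int_\Omega A(\bar x_0,0)[D^mR_\eps]\ge\gamma_n(\bar x_0)\int_W\zeta^2|\partial_N^ju(\bar x,0)|^2\,d\bar x .$$
\end{lem}
\begin{proof}
We work along a subsequence that realizes the lower limit, and use the notation of Lemma \ref{traces}. By \eqref{tr2} we may assume that $a^i\eps^{-s}f_i^\eps\rightharpoonup F_i$ in $L^2$ for $1\le i\le\ell$. The $F_i$ are real valued, $F_n=\zeta\,\partial_N^ju(\cdot,0)/n!$, and $F_i=0$ for $i>n$. By \eqref{high}, $a^i\eps^{-s}\Lambda_0f_i^\eps$ has the same weak limit. The right-hand side of \eqref{tr1} is $o(\eps^s)$, so \eqref{mod} gives
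\begin{equation}\label{top}
\eps^{-s}\Lambda_\mu f_0^\eps\rightharpoonup-\sum_{i=1}^n\widehat{b^i}(\mu)F_i .
\end{equation}

By Taylor's formula and \eqref{tr2}, the supremum of $|\zeta\partial_N^{k-1}u_\eps(\bar x,t)|$ over $0<t<ab(\bar x/\eps)$ has $L^2$ norm at most $C\eps^s$. Integrating from the graph, we obtain
\begin{equation}\label{lowtr}
\|\zeta\partial_N^iu_\eps(\cdot,0)\|_2\le Ca^{k-1-i}\eps^s=C\delta^{k-1-i}\eps^{m-i-1/2},\qquad i<k-1 .
\end{equation}

Extend $R_\eps$ by zero to the lower half space, and put $Z_\mu^\eps(\cdot,t)=\eps^{1/2-m}\Lambda_\mu\big(R_\eps(\cdot,\eps t)\big)$. Let $\mathcal F$ be the unitary Fourier transform in $\bar x$. Plancherel's theorem gives
$$\int_\Omega A(\bar x_0,0)[D^mR_\eps]=\sum_\mu\int_{(2\pi/\eps)Y}I\big(\bar x_0,2\pi\mu+\eps\xi;\mathcal FZ_\mu^\eps(\xi,\cdot)\big)\,d\xi .$$
For $\mu\ne0$ we have $|2\pi\mu+\eps\xi|\ge\pi$. Hence $Z_\mu^\eps$ is bounded in $L^2(\R^{N-1};H^m(-\infty,0))$, and we may assume that it converges weakly to some $Z_\mu$. Recall that $\partial_N^iu(\cdot,0)=0$ for $i<k$. So \eqref{top} and \eqref{lowtr} give
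$$\partial_t^iZ_\mu(\cdot,0)=0\quad(i<k-1),\qquad\partial_t^{k-1}Z_\mu(\cdot,0)=-\sum_{i=1}^n\widehat{b^i}(\mu)F_i .$$
On the cubes, the multipliers $2\pi\mu+\eps\xi$ are uniformly bounded and converge pointwise to $2\pi\mu$. By weak lower semicontinuity, Fatou's lemma and the definition of $\Theta$, the lower limit is at least
$$\int_{\R^{N-1}}\sum_{\mu\ne0}\Theta(\bar x_0,2\pi\mu)\Big|\sum_{i=1}^n\widehat{b^i}(\mu)F_i(\bar x)\Big|^2d\bar x .$$
For fixed $\bar x$, the polynomial $\sum_iF_i(\bar x)t^i$ has coefficient $F_n(\bar x)$ in degree $n$. By \eqref{gam}, the integrand is at least $(n!)^2\gamma_n(\bar x_0)F_n(\bar x)^2$.
\end{proof}

Given $\sigma>0$, choose finitely many $\zeta_\nu\in C_c^\infty(W)$ with $\sum\zeta_\nu^2\le1$, points $\bar x_\nu$, and $0\le\theta_2\le1$. Take the supports so small that
\begin{equation}\label{freeze}
(1-\sigma)A(\bar x_\nu,0)\le A(x)\le(1+\sigma)A(\bar x_\nu,0)\qquad\text{on }\supp(\zeta_\nu\theta_2).
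\end{equation}
Since $u_\eps\to u$ in $H^{m-1}(\Omega)$, we have $D^mR_\eps=\zeta\theta_2D^m(u_\eps-u)+o(1)$ in $L^2$. By Lemma \ref{lower} and the monotonicity of $\gamma_n$, the lower limit of the integral in \eqref{low0} is at least
$$\frac{1-\sigma}{1+\sigma}\int_W\gamma_n\sum_\nu\zeta_\nu^2\,|\partial_N^ju|^2 .$$
Letting $\sum\zeta_\nu^2\to1$ and $\sigma\to0$ proves (L).

\subsection{The upper bound}

Fix $\bar x_0\in\overline W$ and $\sigma>0$. Let $P$ be optimal in \eqref{gam} at $\bar x_0$, with the constant term chosen so that $P(b)$ has mean zero. Let $\mathsf b$ be a Fej\'er mean of $P(b)$. Then $|\hat{\mathsf b}|\le|\widehat{P(b)}|$, and $\mathsf b$ can be taken as close to $P(b)$ in $C^m$ as we wish. Put
$$Z(y)=\sum_{\mu\ne0}\hat{\mathsf b}(\mu)\,e^{2\pi\ii\mu\cdot\bar y}\omega_\mu(y_N).$$
Here the $\omega_\mu\in C_c^\infty(\R)$ are admissible and almost optimal for $\Theta(\bar x_0,2\pi\mu)$, with $\omega_{-\mu}=\overline{\omega_\mu}$. The sum is finite and real. With suitable choices, the function $Z_0$ of Lemma \ref{corr} satisfies
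$$\int_{Y\times(-\infty,0)}A(\bar x_0,0)[D^mZ_0]\le(n!)^2\big(\gamma_n(\bar x_0)+\sigma\big).$$
In the variable $y$, the part of $\Omega_\eps$ above $x_N=0$ has thickness $O(\delta)$, so it is negligible. Periodic averaging then shows that, for $0\le\psi\in L^1(W)$,
\begin{equation}\label{avg}
\limsup\int_{\Omega_\eps}\psi(\bar x)\,A(\bar x_0,0)[D^m\mathsf C_\eps]\le\big(\gamma_n(\bar x_0)+\sigma\big)\int_W\psi .
\end{equation}

Let $\varphi$ be as in \eqref{form}, so that $\partial_N^j\varphi(\cdot,0)=\phi_j$. Take a smooth partition of unity $\{\zeta_\nu\}$ on $\overline W$, fine enough for \eqref{freeze} to hold near $x_N=0$. Let $U_\eps^\nu$ and $\mathsf C_\eps^\nu$ be the functions just constructed for the point $\bar x_\nu$. Define $\varphi_\eps\in V(\Omega_\eps)$ by replacing $x_N^j/j!$ with $\sum_\nu\zeta_\nu U_\eps^\nu$. The higher powers are subcritical, and we treat them as in the proof of (i).

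By \eqref{split}, $D^m\varphi_\eps=D^m\varphi-\phi_j\sum_\nu\zeta_\nu D^m\mathsf C_\eps^\nu+o(1)$. The second term is bounded in $L^2$ and supported in a shrinking strip, so the cross term in the energy tends to zero. By the convexity of $A(x)[\cdot]$, \eqref{freeze} and \eqref{avg},
$$\limsup Q_{\Omega_\eps}(\varphi_\eps)\le Q_\Omega(\varphi)+(1+\sigma)\int_W\Big(\frac{\gamma_n}{1-\sigma}+\sigma\Big)\phi_j^2 .$$
Since $\sigma$ is arbitrary, (R) holds. Lemma \ref{gamma} completes the proof. \hfill$\Box$

\end{document}
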